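\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ind}{\mathbf 1}
\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of Frank's characterization]{A short proof of Frank's liminf characterization of $\dot W^{1,p}(\R^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frank recently showed that a liminf condition on the level sets of the mean oscillation of a function implies that it belongs to $\dot W^{1,p}(\R^d)$, $1<p<\infty$. We give a short proof of this theorem. We extend the function to the upper half-space with an ordinary mollifier and apply the fundamental theorem of calculus along a Lipschitz curve that passes below the set where the extension is steep.
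\end{abstract}

\maketitle

\section{Main result and discussion}

In two papers \cite{Fr1,Fr2}, Frank characterized the homogeneous Sobolev space
\[
\dot W^{1,p}(\R^d)=\{f\in L^1_\loc(\R^d):\ \nabla f\in L^p(\R^d)\}\,,\qquad d\geq1\,,
\]
by means of oscillations on balls. The purpose of this note is to give a simpler proof of the main theorem of \cite{Fr2}.

We keep the notation of these papers. For $f\in L^1_\loc(\R^d)$ and $(a,r)\in\R^{d+1}_+:=\R^d\times(0,\infty)$, the mean oscillation of $f$ on the open ball $B_r(a)$ is
\[
m_f(a,r):=\fint_{B_r(a)}\left|f(x)-\fint_{B_r(a)}f(y)\,dy\right|dx\,,
\]
and subsets of $\R^{d+1}_+$ are measured with
\[
d\nu_p(a,r):=\frac{da\,dr}{r^{p+1}}\,.
\]
According to \cite{Fr1}, for $1<p<\infty$ a function $f$ lies in $\dot W^{1,p}(\R^d)$ precisely when $\kappa^p\nu_p(\{m_f>\kappa\})$ is bounded in $\kappa>0$, and then this quantity converges to a constant multiple of $\|\nabla f\|_{L^p}^p$ as $\kappa\to0$. Brezis asked whether boundedness along a single sequence $\kappa\to0$ is enough. This was settled in \cite[Theorem~1]{Fr2}, which reads as follows.

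\begin{theorem}[Frank]\label{main}
Assume that $1<p<\infty$, that $f\in L^1_\loc(\R^d)$, and that
\[
A:=\liminf_{\kappa\to0}\kappa^p\nu_p(\{m_f>\kappa\})
\]
is finite. Then $f\in\dot W^{1,p}(\R^d)$ and $\|\nabla f\|_{L^p(\R^d)}^p\lesssim_{d,p}A$.
\end{theorem}

The subscripts of $\lesssim$ list the parameters on which the implicit constant may depend.

\medskip

\emph{Remarks.} (a) The proof in \cite{Fr2} constructs a special mollifier as an infinite convolution, which gives an exact relation between consecutive dyadic scales. It then iterates a truncated inequality over all scales, shows that the remainder vanishes for bounded $f$, and finally removes the boundedness assumption. The proof below needs no special mollifier, no dyadic scales, no iteration and no reduction to bounded functions. It rests on one distance function, defined in \eqref{eq:delta}. Tonelli's theorem bounds the reciprocal of this function in $L^p$, and integration along its graph bounds the increments of $f$.

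(b) Several ingredients come from earlier work. The cancellation bound \eqref{eq:grad} is standard, and a version of it is also the starting point in \cite{Fr2}. In their estimate for the topological degree, Bourgain, Brezis and Nguyen \cite{BoBrNg}, building on \cite{BoBrMi}, extend a map by averages and bound a negative power of the distance from the boundary to a bad set by a threshold functional. They measure this distance along the normal. We measure it in a vertical half-plane, so that it becomes Lipschitz in one horizontal direction. Mollification with a variable radius is a familiar tool; see, for instance, \cite[Section~10.4]{BoPoVS}. Weak-type conditions on the gradient of an extension were related to Sobolev spaces by Bonk and Saksman \cite{BoSa}. An earlier one-dimensional version of Theorem \ref{main} is mentioned in \cite{Fr2}; we have not seen its proof.

(c) For functionals built from pointwise differences instead of $m_f$, liminf criteria go back to Bourgain and Nguyen \cite{BoNg}. Recent proofs and extensions, based on dyadic subdivisions of segments, curves or cubes, can be found in \cite{GoPi,Pi,DYYZ,DHYYZ}. In particular, \cite{DYYZ} adapts the iteration of \cite{Fr2} to that setting. None of these results is used here.

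\medskip

Section \ref{sec:proof} contains the complete proof of Theorem \ref{main}. In Section \ref{sec:p1}, which is not needed for that proof, we recover the endpoint theorem of \cite{Fr2} for $p=1$.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The key estimate and its consequence}

We show that, in each direction and in the limit $\kappa\to0$, the function $f$ has an upper gradient of the right size.

\begin{lemma}\label{key}
Let $1<p<\infty$, let $f\in L^1_\loc(\R^d)$ and let $e\in\R^d$ be a unit vector. There are Borel functions $g_\kappa:\R^d\to[0,\infty]$, $\kappa>0$, such that
\begin{equation}\label{eq:norm}
\int_{\R^d}g_\kappa^p\,dx\lesssim_{d,p}\kappa^p\,\nu_p(\{m_f>\kappa\})
\end{equation}
and, whenever $h>0$ and both $x$ and $x+he$ are Lebesgue points of $f$,
\begin{equation}\label{eq:upper}
|f(x+he)-f(x)|\leq\liminf_{\kappa\to0}\int_0^h g_\kappa(x+te)\,dt\,.
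\end{equation}
\end{lemma}

The theorem follows by taking difference quotients.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\kappa_n\to0$ with $\kappa_n^p\nu_p(\{m_f>\kappa_n\})\to A$. By \eqref{eq:upper}, Jensen's inequality, Fatou's lemma and \eqref{eq:norm}, we have for every $h>0$
\[
\int_{\R^d}\left|\frac{f(x+he)-f(x)}{h}\right|^pdx
\leq\liminf_{n\to\infty}\frac1h\int_0^h\!\int_{\R^d}g_{\kappa_n}(x+te)^p\,dx\,dt
\lesssim_{d,p}A\,.
\]
As $h\to0$, the difference quotients converge to $\partial_ef$ in the sense of distributions. By weak compactness in $L^p$ it follows that $\partial_ef\in L^p(\R^d)$ with $\|\partial_ef\|_{L^p}^p\lesssim_{d,p}A$. It remains to let $e$ run through the coordinate vectors.
\end{proof}

\subsection{Proof of the key estimate}\label{sec:key}

Fix any $\eta\in C_c^\infty(B_1(0))$ with integral one and put
\[
F(x,r):=\int_{\R^d}r^{-d}\,\eta\Big(\frac{x-y}{r}\Big)f(y)\,dy\,.
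\]
Then $F$ is smooth on $\R^{d+1}_+$, and $F(x,r)\to f(x)$ as $r\to0$ at every Lebesgue point $x$. We write $|\nabla F|:=|\nabla_xF|+|\partial_rF|$. As functions of $y$, the first derivatives of the kernel with respect to $x$ and $r$ have integral zero, are supported in $B_r(x)$ and are bounded by a constant times $r^{-d-1}$. Hence $r|\nabla F(x,r)|\lesssim_d r^{-d}\int_{B_r(x)}|f-c|\,dy$ for every constant $c$. Taking $c=\fint_{B_s(a)}f\,dy$, we obtain
\begin{equation}\label{eq:grad}
r\,|\nabla F(x,r)|\leq C_0\,m_f(a,s)\qquad\text{if}\ B_r(x)\subset B_s(a)\ \text{and}\ s\leq4r\,,
\end{equation}
where $C_0>0$ depends only on $d$. We consider the open sets
\[
E_\kappa:=\{m_f>\kappa\}\,,\qquad
S_\kappa:=\{(x,r)\in\R^{d+1}_+:\ r\,|\nabla F(x,r)|>C_0\kappa\}\,.
\]

\begin{proof}[Proof of Lemma \ref{key}]
With the convention $\inf\emptyset=\infty$, define
\begin{equation}\label{eq:delta}
\delta_\kappa(x):=\inf\big\{|t|+r:\ (x+te,r)\in S_\kappa\big\}\,,
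\qquad g_\kappa:=\frac{C_0\kappa}{\delta_\kappa}\,.
\end{equation}
Thus $\delta_\kappa(x)$ is the $\ell^1$ distance from $(x,0)$ to $S_\kappa$ within the vertical half-plane over the line $x+\R e$. In particular, $\delta_\kappa(x+te)\leq\delta_\kappa(x)+|t|$. Since $S_\kappa$ is open, $\delta_\kappa$ is upper semicontinuous, so $g_\kappa$ is Borel.

\medskip

\emph{Step 1.} We prove \eqref{eq:norm}. Suppose that $(x+t_0e,r)\in S_\kappa$. The rectangle
\[
\{(t,s):\ |t-t_0|<r\,,\ 2r<s<4r\}
\]
has measure $1/2$ with respect to $s^{-2}\,dt\,ds$. On this rectangle we have $|t|+s\leq5(|t_0|+r)$ and, by \eqref{eq:grad}, $(x+te,s)\in E_\kappa$. Therefore
\[
\frac1{(|t_0|+r)^p}\leq2\cdot5^p\int_0^\infty\!\!\int_\R\frac{\ind_{E_\kappa}(x+te,s)}{(|t|+s)^p}\,\frac{dt\,ds}{s^2}\,.
\]
The right side does not depend on $(t_0,r)$, so it also bounds $\delta_\kappa(x)^{-p}$. Integrating over $x$ and substituting $a=x+te$, we find
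\[
\int_{\R^d}\frac{dx}{\delta_\kappa(x)^p}
\leq2\cdot5^p\iint_{E_\kappa}\left(\int_\R\frac{dt}{(|t|+s)^p}\right)\frac{da\,ds}{s^2}
=\frac{4\cdot5^p}{p-1}\,\nu_p(E_\kappa)\,.
\]

\medskip

\emph{Step 2.} We prove \eqref{eq:upper}. It suffices to consider those $\kappa$ for which $\int_0^hg_\kappa(x+te)\,dt$ is finite. The function
\[
\rho(t):=\min\big\{\delta_\kappa(x+te),\sqrt\kappa\,\big\}\,,\qquad0\leq t\leq h\,,
\]
is $1$-Lipschitz. It is also positive, since a zero at $t_0$ would give $g_\kappa(x+te)\geq C_0\kappa/|t-t_0|$, which is not integrable on $[0,h]$. Hence $\gamma(t):=(x+te,\rho(t))$ is a Lipschitz curve in $\R^{d+1}_+$. By \eqref{eq:delta}, no point $(x+te,r)$ with $r<\rho(t)$ belongs to $S_\kappa$. As $S_\kappa$ is open, neither does $\gamma(t)$. Consequently,
\[
|F(\gamma(h))-F(\gamma(0))|
\leq\int_0^h|\nabla F(\gamma(t))|\,dt
\leq\int_0^h\frac{C_0\kappa}{\rho(t)}\,dt
\leq C_0h\sqrt\kappa+\int_0^hg_\kappa(x+te)\,dt\,.
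\]
The endpoints of $\gamma$ lie above the Lebesgue points $x$ and $x+he$, at height at most $\sqrt\kappa$. So the left side tends to $|f(x+he)-f(x)|$ as $\kappa\to0$, and \eqref{eq:upper} follows.
\end{proof}

\section{The case \texorpdfstring{$p=1$}{p=1}}\label{sec:p1}

For $p=1$ the last $t$-integral in Step 1 diverges. The curve $\gamma$ descends below every piece of $S_\kappa$, however small, and this costs a logarithm. The loss disappears if we integrate around these pieces instead. This gives a proof of the endpoint result in \cite[Section~3]{Fr2}.

\begin{theorem}[Frank]\label{main2}
Assume that $f\in L^1_\loc(\R^d)$ and that $A:=\liminf_{\kappa\to0}\kappa\,\nu_1(\{m_f>\kappa\})$ is finite. Then the distributional gradient $Df$ is a finite measure and $|Df|(\R^d)\lesssim_dA$.
\end{theorem}

The count of squares in the following proof is a planar analogue of the counts of dyadic intervals in \cite{GoPi,Pi,DHYYZ}.

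\begin{proof}
Since $m_{\operatorname{Re}f}$ and $m_{\operatorname{Im}f}$ are at most $m_f$, we may assume that $f$ is real-valued. We use $F$, $C_0$, $E_\kappa$ and $S_\kappa$ from Subsection \ref{sec:key} and set
\begin{equation}\label{eq:g1}
g_\kappa(x):=60\,C_0\,\kappa\int_0^\infty\ind_{E_\kappa}(x,s)\,\frac{ds}{s^2}\,.
\end{equation}
These functions clearly satisfy \eqref{eq:norm} with $p=1$. We will show that they satisfy \eqref{eq:upper}. The argument for Theorem \ref{main} then bounds the difference quotients of $f$ in $L^1$ by a constant times $A$, and weak-$*$ compactness of measures gives the assertion.

\medskip

\emph{Step 1.} By symmetry under $f\mapsto-f$, we may assume that $f(x)<f(x+he)$. Fix $\alpha,\beta$ with $f(x)<\alpha<\beta<f(x+he)$ and let
\[
v(t,r):=\max\big\{\alpha,\min\{F(x+te,r),\beta\}\big\}\,.
\]
There is an $\epsilon=2^{-k}h$ with $k\in\mathbb N$, independent of $\kappa$, such that $v(0,r)=\alpha$ and $v(h,r)=\beta$ for all $r\leq2\epsilon$. We tile $[0,h]\times(0,2\epsilon]$ with the squares $I\times[\ell,2\ell]$, where $I$ is a closed dyadic subinterval of $[0,h]$ of length $\ell\leq\epsilon$. A square is called \emph{bad} if it contains a point $(t,r)$ with $(x+te,r)\in S_\kappa$, and \emph{good} otherwise.

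If $I\times[\ell,2\ell]$ is bad, then \eqref{eq:grad} shows that $(x+te,s)\in E_\kappa$ for all $(t,s)\in I\times(3\ell,4\ell)$. These rectangles have disjoint interiors, and each has measure $1/12$ with respect to $s^{-2}\,dt\,ds$. Thus the number $N$ of bad squares satisfies
\begin{equation}\label{eq:count}
5\,C_0\kappa\,N\leq\int_0^hg_\kappa(x+te)\,dt\,.
\end{equation}
As before, it suffices to consider those $\kappa$ for which the right side is finite.

\medskip

\emph{Step 2.} Since $N<\infty$, there is a row of squares, of side length $\ell_0$ say, all of which are good. Let $R:=[0,h]\times[\ell_0,2\epsilon]$. The increments of $v$ along the positively oriented boundary of a square add up to zero. We sum this identity over the good squares in $R$. Segments shared by two good squares cancel. Segments on the two vertical sides of $R$ contribute nothing, and the bottom side of $R$ contributes $\beta-\alpha$.

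There remain at most $h/\epsilon$ segments on the top side of $R$, together with the segments shared by a good and a bad square. There are at most $5N$ of the latter, because a square shares a segment with at most five others. Each remaining segment lies in a side of a good square. If this side has length $\ell$, then $|\nabla F|\leq C_0\kappa/\ell$ on it, so the segment contributes at most $C_0\kappa$ in absolute value. By \eqref{eq:count},
\[
\beta-\alpha\leq C_0\kappa\Big(\frac h\epsilon+5N\Big)
\leq\frac{C_0\kappa h}{\epsilon}+\int_0^hg_\kappa(x+te)\,dt\,.
\]
Taking the liminf as $\kappa\to0$ and then letting $\alpha\downarrow f(x)$ and $\beta\uparrow f(x+he)$, we arrive at \eqref{eq:upper}.
\end{proof}

The functions \eqref{eq:g1} also satisfy $\int_{\R^d} g_\kappa^p\,dx\leq p\,(60\,C_0\kappa)^p\,\nu_p(E_\kappa)$ for every $p>1$. To see this, substitute $\sigma=1/s$ and use $|U|^p\leq p\int_U\sigma^{p-1}\,d\sigma$ for measurable $U\subset(0,\infty)$. Hence the constant in Theorem \ref{main} can be chosen to stay bounded as $p\downarrow1$.

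\end{document}
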